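# Holonomy of canonical connections on noncompact symmetric spaces and expanding solvmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all canonical (Ambrose–Singer) connections, and their holonomy representations, on every Riemannian symmetric space of noncompact type. The same theorem covers all homogeneous Hadamard manifolds without Euclidean factor and all homogeneous Einstein manifolds of negative scalar curvature. We derive explicit lists for the quaternionic and octonionic hyperbolic spaces and for three families of arbitrary rank. We also determine the homotopy type of the space of canonical connections and of its moduli space.

## 1. Introduction

### Previous results

Let $M$ be a complete simply connected Riemannian manifold with Levi-Civita connection $\nabla$ and curvature $R$. A *canonical connection* is a metric connection $\widetilde\nabla$ for which $R$ and $D=\nabla-\widetilde\nabla$ are parallel. These are the canonical connections of the reductive homogeneous descriptions of $M$ [AS, TV].

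For a Lie algebra $\mathfrak c$ of compact type, we always write $d=\dim[\mathfrak c,\mathfrak c]$, and $r$ for the dimension of its centre. The best previous results are these.

- Castrillón López, Gadea and Swann [CGS3] proved that the holonomy algebras of canonical connections on $\mathbb RH(n)$ are $\mathfrak{so}(n)$ and the algebras of compact type with $d+3r\le n-1$. They also showed that the moduli space has two components.
- Carmona Jiménez and Castrillón López [CC] determined the holonomy algebras on $\mathbb CH(n)$.
- For $\mathbb HH(n)$, the transitive groups and certain special structures were found in [CGS1], using Witte's theorem on cocompact subgroups [Wi].

To my knowledge, the holonomy algebras have not been determined for $\mathbb HH(n)$, for $\mathbb OH(2)$, or for irreducible noncompact symmetric spaces of higher rank. We solve the problem on a class containing all these spaces.

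### The spaces

Call an endomorphism *expanding* if all its eigenvalues have positive real part. An *expanding solvmanifold* is a simply connected solvable Lie group $S$, with any left-invariant metric, whose Lie algebra satisfies:

- **(E1)** For some $X_0\in\mathfrak s$, the map $\operatorname{ad}X_0$ is expanding on $[\mathfrak s,\mathfrak s]$.
- **(E2)** If $X\in\mathfrak s$ and $\operatorname{ad}X$ has only imaginary eigenvalues, then $X\in[\mathfrak s,\mathfrak s]$.

Suppose $[\mathfrak s,\mathfrak s]$ has an abelian complement, and consider the real parts of its weights on $[\mathfrak s,\mathfrak s]$. By Lie's theorem, (E1) and (E2) hold if these real parts have trivial common kernel and are simultaneously positive somewhere. Each of the following spaces is isometric to such a group:

1. Symmetric spaces of noncompact type, by the Iwasawa decomposition.
2. Simply connected homogeneous manifolds of nonpositive curvature without Euclidean de Rham factor, by Azencott and Wilson [AW].
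3. Homogeneous Einstein manifolds of negative scalar curvature. They are simply connected Einstein solvmanifolds [BL1, BL2], hence standard [La], hence isometric to solvmanifolds of Iwasawa type [He].

### Notation

Let $M$ be an expanding solvmanifold, $G$ its full isometry group, and $K$ the stabiliser of the identity $o$. Their identity components are $G^\circ$ and $K^\circ$. Lemma 2 below gives
$$\mathfrak g=\mathfrak l\ltimes\mathfrak u,\qquad \mathfrak l=\mathfrak k\oplus\mathfrak p,$$
where $\mathfrak u$ is the nilradical and $\mathfrak k\oplus\mathfrak p$ is a Cartan decomposition of the reductive algebra $\mathfrak l$. For a symmetric space of noncompact type, $\mathfrak u=0$.

We use the standard theory of parabolic subalgebras [Kn, Ch. VII]. Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, with restricted roots $\Sigma$, root spaces $\mathfrak l^\alpha$, positive roots $\Sigma^+$ and simple roots $\Delta$. For $\Phi\subset\Delta$, let $\Sigma_\Phi=\Sigma\cap\operatorname{span}\Phi$, and let $\mathfrak a_\Phi\subset\mathfrak a$ be the common kernel of $\Phi$.

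The centraliser of $\mathfrak a_\Phi$ in $\mathfrak l$ is a direct sum of ideals
$$\mathfrak l_\Phi=\mathfrak g_\Phi\oplus\mathfrak z_\Phi\oplus\mathfrak a_\Phi .$$
Here $\mathfrak g_\Phi=\mathfrak k_\Phi\oplus\mathfrak p_\Phi$ is the sum of the noncompact simple ideals, with its Cartan decomposition, and $\mathfrak z_\Phi\subset\mathfrak k$. Put
$$\mathfrak n_\Phi=\mathfrak u\oplus\bigoplus_{\alpha\in\Sigma^+\setminus\Sigma_\Phi}\mathfrak l^\alpha,\qquad \mathfrak q_\Phi=\mathfrak l_\Phi\ltimes\mathfrak n_\Phi,$$
$$\mathfrak b_\Phi=\mathfrak k\cap\mathfrak q_\Phi=\mathfrak k_\Phi\oplus\mathfrak z_\Phi,\qquad V_\Phi=\mathfrak p_\Phi\oplus\mathfrak a_\Phi\oplus\mathfrak n_\Phi .$$
Then $\mathfrak g=\mathfrak k\oplus V_\Phi$, and $V_\Phi\cong T_oM$ as $\mathfrak b_\Phi$-modules. Define the $\mathfrak z_\Phi$-module
$$W_\Phi=\{X\in\mathfrak n_\Phi:[\mathfrak k_\Phi,X]=0\}.$$

### New results

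**Theorem A.** *Let $M$ be an expanding solvmanifold. A subalgebra of $\mathfrak k$ is the holonomy algebra at $o$ of a canonical connection if and only if it is $K^\circ$-conjugate to*
$$\mathfrak k_\Phi\oplus\mathfrak c,$$
*where $\Phi\subset\Delta$ and $\mathfrak c\subset\mathfrak z_\Phi$ is a subalgebra whose adjoint representation is isomorphic to a $\mathfrak c$-submodule of $W_\Phi$. The holonomy representation is $V_\Phi$.*

To describe the connections themselves, let $\mathcal C_\Phi$ be the set of linear maps $\varphi:V_\Phi\to\mathfrak b_\Phi$ satisfying:

- **(C1)** $\varphi[U,X]=[U,\varphi X]$ for all $U\in\mathfrak k_\Phi+\varphi(\mathfrak n_\Phi)$ and $X\in V_\Phi$.
- **(C2)** $[\varphi(\mathfrak a_\Phi),\varphi(\mathfrak a_\Phi)]=0$.

This set is closed under multiplication by real scalars.

Let $B$ be the Killing form of $\mathfrak g/\mathfrak u\cong\mathfrak l$, pulled back to $\mathfrak g$. Define $H_\Phi\in\mathfrak a\cap[\mathfrak l,\mathfrak l]$ by
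$$B(H_\Phi,A)=\sum_{\alpha\in\Sigma^+\setminus\Sigma_\Phi}(\dim\mathfrak l^\alpha)\,\alpha(A)\qquad(A\in\mathfrak a),$$
and let $K^\Phi$ be its stabiliser in $K$. Let $\Gamma$ be the group of permutations of $\Delta$ induced by elements of $K$ that preserve $\mathfrak a$ and $\Sigma^+$.

Let $\mathcal A$ be the set of canonical connections, topologised by the value $D_o$. Each connection is preserved by a transitive group of isometries, so the moduli space of connections up to isometry is $\mathcal A/K$.

**Theorem B.** *There is a $K$-equivariant homeomorphism*
$$\mathcal A\cong\bigsqcup_\Phi K\times_{K^\Phi}\mathcal C_\Phi,$$
*where $\Phi$ runs over representatives of the $\Gamma$-orbits of subsets of $\Delta$. Moreover:*

1. *$\mathcal A$ has exactly $2^{|\Delta|}$ components. They deformation retract onto the real flag manifolds $K^\circ\cdot H_\Phi$, for $\Phi\subset\Delta$.*
2. *The components of $\mathcal A/K$ correspond to the $\Gamma$-orbits of subsets of $\Delta$, and each is contractible.*

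For a symmetric space of noncompact type, $|\Delta|$ is the rank.

**Theorem C.** *Up to isomorphism, the holonomy algebras of canonical connections are exactly the following.*

**(a)** *On $\mathbb HH(n)$, $n\ge2$: the algebra $\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)$, and the algebras $\mathfrak c$ of compact type satisfying at least one of these conditions:*

- *$d+r+\lfloor r/4\rfloor\le n-1$;*
- *$r\ge1$ and $d+r+\lfloor r/2\rfloor\le n$;*
- *$\mathfrak c$ has an ideal $\mathfrak{su}(2)$ and $d+2r\le n+2$.*

**(b)** *On $\mathbb OH(2)$: the seven algebras*
$$0,\quad\mathbb R,\quad\mathbb R^2,\quad\mathfrak{su}(2),\quad\mathfrak{su}(2)\oplus\mathbb R,\quad\mathfrak{su}(2)\oplus\mathfrak{su}(2),\quad\mathfrak{so}(9).$$

**(c)** *On a symmetric space with $\mathfrak g$ split semisimple: the algebras $\mathfrak k_\Phi$. For $SL(n,\mathbb R)/SO(n)$ these are $\bigoplus_i\mathfrak{so}(n_i)$, where $(n_i)$ is a partition of $n$.*

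**(d)** *On a symmetric space with $\mathfrak g$ complex semisimple of rank $\ell$: the algebras $\mathfrak k_\Phi\oplus\mathbb R^r$ with*
$$0\le r\le\max_{\Psi\subset\Phi^\perp}\min\{|\Psi|,\ \ell-|\Phi|-\dim\operatorname{span}\Psi\}.$$
*Here $\Phi^\perp$ is the set of roots, of either sign, whose root spaces commute with $\mathfrak g_\Phi$.*

**(e)** *On $SO_0(p,q)/(SO(p)\times SO(q))$, $p>q\ge1$: take any sequence $(n_i)$ of positive integers, possibly empty, with sum $m\le q$.*

- *If $m<q$, the algebra is $\bigoplus_i\mathfrak{so}(n_i)\oplus\mathfrak{so}(p-m)\oplus\mathfrak{so}(q-m)$.*
- *If $m=q$, let $a$ and $b$ count the $n_i$ equal to $1$ and $2$ respectively. The algebras are $\bigoplus_i\mathfrak{so}(n_i)\oplus\mathfrak c$, where $\mathfrak c$ is of compact type, $d=0$ if $a=0$, and*
$$d+2r\le p-q,\qquad r\le a(a-1)+b+a(p-q-d-2r).$$

The main theorem of [CGS3] is the case $q=1$ of (e).

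The description of reductive complements as graphs of equivariant maps comes from [CGS3]. So does the idea of obtaining the holonomy as the image of the nilpotent part.

## 2. Connections as subspaces

Call a complement $\mathfrak m$ to $\mathfrak k$ in $\mathfrak g$ *canonical* if there is a subalgebra $\mathfrak h\subset\mathfrak k$ such that $[\mathfrak h,\mathfrak m]\subset\mathfrak m$ and $\mathfrak h\oplus\mathfrak m$ is a subalgebra. Let $P_{\mathfrak m}$ be the projection onto $\mathfrak m$ along $\mathfrak k$. The following is a standard form of the Ambrose–Singer theorem.

**Lemma 1.** *Canonical connections correspond bijectively and $K$-equivariantly to canonical complements. The tensor $D_o$ is an injective affine function of $P_{\mathfrak m}$, and the holonomy algebra is $\mathfrak k\cap(\mathfrak m+[\mathfrak m,\mathfrak m])$.*

*Proof.* The analytic subgroup with Lie algebra $\mathfrak h\oplus\mathfrak m$ has an open orbit. This orbit is complete, so it is all of $M$. The stabiliser is connected because $M$ is simply connected. We obtain a reductive homogeneous description, and hence a canonical connection. Every canonical connection arises in this way [AS; TV, Ch. 1].

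Fix an orthonormal frame at $o$. The differential of its $G$-orbit map embeds $\mathfrak g$ in the tangent space of the frame bundle, and takes $\mathfrak m$ onto the horizontal space. So the connection determines $\mathfrak m$, and the assertion about $D_o$ follows.

Replacing $\mathfrak h$ by $\{U\in\mathfrak k:[U,\mathfrak m]\subset\mathfrak m\}$ enlarges the group and keeps this horizontal space, so it keeps the connection. Thus the connection depends only on $\mathfrak m$.

Finally, the holonomy algebra is spanned by the $\mathfrak h$-components of $[\mathfrak m,\mathfrak m]$ [KN, Ch. X, §4]. ∎

## 3. The isometry algebra

For the general theory of isometry groups of solvmanifolds, see [GW]. We prove directly what we need. For symmetric spaces this section can be skipped, taking $\mathfrak u=0$ and $Z=0$.

**Lemma 2.** *Let $\mathfrak u$ be the nilradical of $\mathfrak g$. There is a $K$-invariant decomposition $\mathfrak g=\mathfrak l\ltimes\mathfrak u$, with $\mathfrak l=\mathfrak k\oplus\mathfrak p$ reductive, such that:*

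1. *$[\mathfrak l,\mathfrak l]$ and the centre of $\mathfrak l$ are the sums of their intersections with $\mathfrak k$ and $\mathfrak p$. For $[\mathfrak l,\mathfrak l]$ this is a Cartan decomposition.*
2. *Some $Z\in\mathfrak p$ is central in $\mathfrak l$ and expanding on $\mathfrak u$.*

*Proof.* Note that $\mathfrak g=\mathfrak k\oplus\mathfrak s$.

*Step 1: $G^\circ$ has trivial centre.* An isometry commuting with $S$ is a right translation by some $x\in S$ for which $\operatorname{Ad}x$ is orthogonal on $\mathfrak s$. Write $x=\exp X\exp Y$ with $Y\in[\mathfrak s,\mathfrak s]$. By Lie's theorem, the eigenvalues of $\operatorname{Ad}x$ are the exponentials of those of $\operatorname{ad}X$. So $X\in[\mathfrak s,\mathfrak s]$ by (E2), and $x=\exp Y'$ with $Y'\in[\mathfrak s,\mathfrak s]$.

Now $\operatorname{Ad}x$ is both unipotent and orthogonal, so $\operatorname{ad}Y'=0$ on $\mathfrak s$. By (E1), $Y'=0$. Hence the centre is trivial, and $G^\circ$ is a linear group.

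*Step 2: $\mathfrak u\subset[\mathfrak s,\mathfrak s]$.* Write $Y\in\mathfrak u$ as $U-X$ with $U\in\mathfrak k$ and $X\in\mathfrak s$. Triangularise the action of the solvable algebra $\mathfrak s+\mathfrak u$ on $\mathfrak g_{\mathbb C}$. Since $\operatorname{ad}Y$ is nilpotent, $\operatorname{ad}X$ and $\operatorname{ad}U$ have the same eigenvalues, and these are imaginary.

By (E2), $X\in[\mathfrak s,\mathfrak s]$, so the eigenvalues vanish. As $\operatorname{ad}U$ is semisimple, $U$ is central. Hence $U=0$.

*Step 3: construction of $Z$ and $\mathfrak l$.* The quotient $\mathfrak g/\mathfrak u$ is reductive. Each composition factor $F$ of the $\mathfrak g$-module $\mathfrak u$ is an irreducible $\mathfrak g/\mathfrak u$-module. By Schur's lemma, the eigenvalues on $F$ of a central element of $\mathfrak g/\mathfrak u$ all have the same real part. Therefore the set
$$\Omega=\{Z\in\mathfrak g:[Z,\mathfrak g]\subset\mathfrak u,\ \operatorname{ad}Z\text{ is expanding on }\mathfrak u\}$$
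is defined inside a linear subspace by the inequalities $\operatorname{tr}_FZ>0$. It is convex and $K$-invariant.

By Step 2 and (E1), $\operatorname{tr}_FX_0>0$ for every $F$. The semisimple part of $\mathfrak g/\mathfrak u$ acts with trace zero. So $\Omega$ contains every lift of the central component of $X_0+\mathfrak u$.

Averaging over $K$ gives a $K$-fixed $Z\in\Omega$. The map $\operatorname{ad}Z$ sends $\mathfrak g$ into $\mathfrak u$ and is invertible on $\mathfrak u$. Hence $\mathfrak l=\ker\operatorname{ad}Z$ is a $K$-invariant reductive complement to $\mathfrak u$, and it contains $\mathfrak k$.

*Step 4: construction of $\mathfrak p$.* The compact group $K$ preserves some Cartan decomposition $[\mathfrak l,\mathfrak l]=\mathfrak k'\oplus\mathfrak p'$. The projection of $\mathfrak k$ to $[\mathfrak l,\mathfrak l]$ then lies in $\mathfrak k'$.

Connected linear semisimple groups have finite centre, so the analytic subgroup $K'$ of $\mathfrak k'$ is compact. It is normalised by $K^\circ$, so $K'K^\circ$ is a compact group. But $K^\circ$ is maximal compact in $G^\circ$, because $M$ is contractible. Hence $\mathfrak k'\subset\mathfrak k$, and $\mathfrak k=\mathfrak k'\oplus(\mathfrak k\cap\mathfrak z)$, where $\mathfrak z$ is the centre of $\mathfrak l$.

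If $\mathfrak u=0$ then $Z=0$, and otherwise $Z\notin\mathfrak k$. We can therefore choose a $K$-invariant complement $\mathfrak a_0$ to $\mathfrak k\cap\mathfrak z$ in $\mathfrak z$ that contains $Z$. Put $\mathfrak p=\mathfrak p'\oplus\mathfrak a_0$. ∎

## 4. Transitive subalgebras

We first record that
$$\alpha(H_\Phi)=0\quad(\alpha\in\Phi),\qquad \alpha(H_\Phi)>0\quad(\alpha\in\Delta\setminus\Phi).\tag{1}$$
For $\alpha\in\Phi$, the reflection in $\alpha$ permutes $\Sigma^+\setminus\Sigma_\Phi$ and preserves multiplicities. For $\alpha\in\Delta\setminus\Phi$, the sum of all positive roots, with multiplicities, pairs positively with $\alpha$, while each positive root in $\Sigma_\Phi$ pairs nonpositively with $\alpha$. This proves (1).

For large $c$, the element $A_\Phi=H_\Phi+cZ\in\mathfrak a_\Phi$ is therefore expanding on $\mathfrak n_\Phi$. Elements of $\mathfrak b_\Phi$ commute with $A_\Phi$ and have imaginary eigenvalues. So for every $U\in\mathfrak b_\Phi$,
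$$\operatorname{ad}(A_\Phi+U)\text{ is expanding on }\mathfrak n_\Phi\text{ and has imaginary eigenvalues on }\mathfrak l_\Phi.\tag{2}$$

For closed subgroups of semisimple groups, the next lemma follows from [Wi], as used in [CGS1, CGS2]. We need it without those two restrictions.

We use three classical facts. Let $\mathfrak f'$ be a subalgebra of a real semisimple Lie algebra, and let $\overline{\mathfrak f'}$ be its algebraic hull.

- If $\mathfrak f'$ lies in no proper parabolic subalgebra, then the algebraic group of $\overline{\mathfrak f'}$ is reductive [BT].
- The Lie algebra of a reductive algebraic subgroup is stable under some Cartan involution [Mo].
- $[\overline{\mathfrak f'},\overline{\mathfrak f'}]=[\mathfrak f',\mathfrak f']$ [Bo, §7].

**Lemma 3.** *Every subalgebra $\mathfrak f$ with $\mathfrak f+\mathfrak k=\mathfrak g$ has a $K^\circ$-conjugate satisfying*
$$\mathfrak g_\Phi+\mathfrak n_\Phi\subset\mathfrak f\subset\mathfrak q_\Phi$$
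*for some $\Phi\subset\Delta$.*

*Proof.* Since $\mathfrak q_\Delta=\mathfrak g$, there is a minimal $\Phi$ such that a $K^\circ$-conjugate of $\mathfrak f$ lies in $\mathfrak q_\Phi$. Replace $\mathfrak f$ by this conjugate. Then
$$\mathfrak q_\Phi=\mathfrak f+\mathfrak b_\Phi.\tag{3}$$
In particular, $\mathfrak f$ contains $A_\Phi+U$ for some $U\in\mathfrak b_\Phi$. By (2), $\mathfrak f=(\mathfrak f\cap\mathfrak l_\Phi)\oplus(\mathfrak f\cap\mathfrak n_\Phi)$. Since $\mathfrak b_\Phi\subset\mathfrak l_\Phi$, equation (3) gives $\mathfrak n_\Phi\subset\mathfrak f$.

Let $\mathfrak f'$ be the projection of $\mathfrak f\cap\mathfrak l_\Phi$ to $\mathfrak g_\Phi$. Suppose it lies in a proper parabolic subalgebra of $\mathfrak g_\Phi$. Conjugating by the analytic group of $\mathfrak k_\Phi$, we may take this parabolic to be standard. Then $\mathfrak f\subset\mathfrak q_\Psi$ with $\Psi\subsetneq\Phi$, contrary to minimality.

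Consequently $\overline{\mathfrak f'}$ is stable under a Cartan involution of $\mathfrak g_\Phi$, with decomposition $\mathfrak k''\oplus\mathfrak p''$. By (3), $\mathfrak f'+\mathfrak k_\Phi=\mathfrak g_\Phi$. So the analytic group of $\mathfrak f'$ is transitive on the symmetric space of $\mathfrak g_\Phi$, and also $\mathfrak f'+\mathfrak k''=\mathfrak g_\Phi$. It follows that $\mathfrak p''\subset\overline{\mathfrak f'}$. Since $\mathfrak p''$ generates $\mathfrak g_\Phi$, the third fact gives $\mathfrak f'=\mathfrak g_\Phi$.

By Levi's theorem, the surjection $\mathfrak f\cap\mathfrak l_\Phi\to\mathfrak g_\Phi$ has a homomorphic section. Its component in $\mathfrak z_\Phi\oplus\mathfrak a_\Phi$ vanishes, because a noncompact simple algebra has no nonzero homomorphism to an algebra of compact type. Thus $\mathfrak g_\Phi\subset\mathfrak f$. ∎

## 5. The connections and their holonomy

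For a linear map $\varphi:V_\Phi\to\mathfrak b_\Phi$, put
$$\mathfrak m_\varphi=\{X+\varphi X:X\in V_\Phi\},\qquad \mathfrak h_\varphi=\mathfrak k_\Phi+\varphi(\mathfrak n_\Phi).$$

**Proposition 4.** *The canonical complements are exactly the $K^\circ$-conjugates of the spaces $\mathfrak m_\varphi$, with $\Phi\subset\Delta$ and $\varphi\in\mathcal C_\Phi$. The holonomy algebra of $\mathfrak m_\varphi$ is $\mathfrak h_\varphi$.*

*Proof. Necessity.* Let $\mathfrak m$ be canonical, with subalgebra $\mathfrak f=\mathfrak h\oplus\mathfrak m$. Conjugate $\mathfrak f$ as in Lemma 3. Then $\mathfrak m$ is a complement to $\mathfrak b_\Phi$ in $\mathfrak q_\Phi$, so $\mathfrak m=\mathfrak m_\varphi$ for a unique $\varphi$.

The algebra $\mathfrak h=\mathfrak f\cap\mathfrak k$ preserves $V_\Phi$, $\mathfrak b_\Phi$ and $\mathfrak m$. Hence $\varphi$ is $\mathfrak h$-equivariant. For $X\in\mathfrak n_\Phi$, both $X$ and $X+\varphi X$ lie in $\mathfrak f$, so $\varphi X\in\mathfrak h$. Also $\mathfrak k_\Phi\subset\mathfrak h$. This proves (C1).

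For $A,A'\in\mathfrak a_\Phi$, we have
$$[\varphi A,\varphi A']=[A+\varphi A,A'+\varphi A']\in\mathfrak f\cap\mathfrak k=\mathfrak h.$$
Equivariance shows that $\varphi A'$ centralises $\mathfrak h$. For an invariant inner product on $\mathfrak k$ and any $U\in\mathfrak h$,
$$\langle[\varphi A,\varphi A'],U\rangle=\langle\varphi A,[\varphi A',U]\rangle=0.$$
This proves (C2).

*Sufficiency.* Let $\varphi\in\mathcal C_\Phi$. By (C1), $\mathfrak h_\varphi$ is a subalgebra preserving $\mathfrak m_\varphi$. Let $\zeta$ be the $\mathfrak z_\Phi$-component of $\varphi$, and put $\mathfrak c=\zeta(\mathfrak n_\Phi)$. Then $\mathfrak h_\varphi=\mathfrak k_\Phi\oplus\mathfrak c$.

Since $\mathfrak p_\Phi=[\mathfrak k_\Phi,\mathfrak p_\Phi]$, condition (C1) gives $\varphi(\mathfrak p_\Phi)\subset\mathfrak k_\Phi$. Hence
$$\mathfrak f_\varphi:=\mathfrak h_\varphi\oplus\mathfrak m_\varphi=\mathfrak g_\Phi\oplus\mathfrak e\oplus\mathfrak n_\Phi,\qquad \mathfrak e=\mathfrak c\oplus\{A+\zeta A:A\in\mathfrak a_\Phi\}.\tag{4}$$
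The second summand of $\mathfrak e$ is abelian by (C2), and commutes with $\mathfrak c$ by (C1). So $\mathfrak e$ is a subalgebra of $\mathfrak z_\Phi\oplus\mathfrak a_\Phi$, and $\mathfrak f_\varphi$ is a subalgebra.

*Holonomy.* The space $\mathfrak i=\mathfrak m_\varphi+[\mathfrak m_\varphi,\mathfrak m_\varphi]$ is an ideal of $\mathfrak f_\varphi$. The algebra $\mathfrak f_\varphi/\mathfrak i$ is a quotient of $\mathfrak h_\varphi$, so it is of compact type. Therefore $\mathfrak g_\Phi\subset\mathfrak i$. By (2),
$$\mathfrak n_\Phi=[A_\Phi+\varphi A_\Phi,\mathfrak n_\Phi]\subset\mathfrak i.$$
Since $\mathfrak m_\varphi\subset\mathfrak i$, we also get $\varphi(\mathfrak n_\Phi)\subset\mathfrak i$. Thus $\mathfrak i=\mathfrak f_\varphi$, and Lemma 1 shows that the holonomy algebra is $\mathfrak h_\varphi$. ∎

**Proof of Theorem A.** Let $\varphi\in\mathcal C_\Phi$, with $\mathfrak h_\varphi=\mathfrak k_\Phi\oplus\mathfrak c$ as above. The map $\zeta:\mathfrak n_\Phi\to\mathfrak c$ is a surjection of $\mathfrak h_\varphi$-modules. It splits, because $\mathfrak h_\varphi\subset\mathfrak k$ preserves an inner product. As $\mathfrak k_\Phi$ acts trivially on $\mathfrak c$, the image of a splitting lies in $W_\Phi$.

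Conversely, suppose $W_\Phi$ contains a copy of the adjoint module of $\mathfrak c\subset\mathfrak z_\Phi$. Choose a $(\mathfrak k_\Phi\oplus\mathfrak c)$-invariant complement to this copy in $\mathfrak n_\Phi$. Let $\varphi$ be a module isomorphism from the copy onto $\mathfrak c$, extended by zero on the complement and on $\mathfrak p_\Phi\oplus\mathfrak a_\Phi$. Then $\varphi\in\mathcal C_\Phi$ and $\mathfrak h_\varphi=\mathfrak k_\Phi\oplus\mathfrak c$. Proposition 4 completes the proof. ∎

## 6. Proof of Theorem B

We separate the components by the trace of the torsion, which up to a constant is the $\mathcal T_1$-component of [TV]. For a complement $\mathfrak m$, define $\tau_{\mathfrak m}\in\mathfrak g^*$ by
$$\tau_{\mathfrak m}(X)=\operatorname{tr}\big(P_{\mathfrak m}\circ\operatorname{ad}(P_{\mathfrak m}X)\circ P_{\mathfrak m}\big).$$
This depends continuously and $K$-equivariantly on $\mathfrak m$. Also put $\delta(X)=\operatorname{tr}(\operatorname{ad}X|_{\mathfrak u})$, which is a $K$-invariant functional.

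We claim that
$$\tau_{\mathfrak m_\varphi}-\delta=B(H_\Phi,\cdot)\qquad\text{for every }\varphi\in\mathcal C_\Phi.\tag{5}$$
Both sides vanish on $\mathfrak k$, so it suffices to evaluate them on $X\in\mathfrak m_\varphi$. Since $[X,\mathfrak h_\varphi]\subset\mathfrak m_\varphi$, the number $\tau_{\mathfrak m_\varphi}(X)$ is the trace of $\operatorname{ad}X$ on $\mathfrak f_\varphi$. By (4), $\mathfrak f_\varphi/\mathfrak n_\Phi$ is reductive, hence unimodular. Therefore
$$\tau_{\mathfrak m_\varphi}(X)-\delta(X)=\operatorname{tr}(\operatorname{ad}X|_{\mathfrak n_\Phi/\mathfrak u}).$$
As a functional on $\mathfrak q_\Phi$, the right side vanishes on $\mathfrak g_\Phi+\mathfrak z_\Phi+\mathfrak n_\Phi$, and so does $B(H_\Phi,\cdot)$. The two agree on $\mathfrak a_\Phi$ by the definition of $H_\Phi$. This proves (5).

By Proposition 4 and (5), the equation $\tau_{\mathfrak m}-\delta=B(\mu(\mathfrak m),\cdot)$ defines a continuous $K$-equivariant surjection
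$$\mu:\mathcal A\longrightarrow\bigcup_{\Phi\subset\Delta}K^\circ\cdot H_\Phi\subset\mathfrak p\cap[\mathfrak l,\mathfrak l].$$
By (1), the $H_\Phi$ are distinct points of the closed Weyl chamber. Their $K^\circ$-orbits are thus pairwise disjoint compact connected sets.

The group $K^\circ$ is transitive on pairs consisting of a maximal abelian subspace of $\mathfrak p$ and a chamber in it. Hence
$$K\cdot H_\Phi=\bigsqcup_{\Psi\in\Gamma\Phi}K^\circ\cdot H_\Psi.$$

Again by (1), $\mathfrak l_\Phi$ is the centraliser of $H_\Phi$ in $\mathfrak l$, and $\mathfrak n_\Phi\cap\mathfrak l$ is the sum of the positive eigenspaces of $\operatorname{ad}H_\Phi$ in $\mathfrak l$. So $K^\Phi$ preserves all the spaces defining $\mathcal C_\Phi$, and acts linearly on that cone.

Suppose $\mu(\mathfrak m)=H_\Phi$. Write $\mathfrak m=k\cdot\mathfrak m_\varphi$ with $k\in K^\circ$ and $\varphi\in\mathcal C_\Psi$. Then (5) forces $\Psi=\Phi$ and $k\in K^\Phi$. Thus $\varphi\mapsto\mathfrak m_\varphi$ identifies $\mathcal C_\Phi$ with the fibre $\mu^{-1}(H_\Phi)$.

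It follows that
$$K\times_{K^\Phi}\mathcal C_\Phi\longrightarrow\mu^{-1}(K\cdot H_\Phi),\qquad[k,\varphi]\longmapsto k\cdot\mathfrak m_\varphi,$$
is a continuous bijection. It is closed because $K$ is compact, so it is a homeomorphism.

The homotopy $[k,\varphi]\mapsto[k,t\varphi]$, for $0\le t\le1$, is equivariant and preserves $\mu$. It retracts each open and closed set $\mu^{-1}(K^\circ\cdot H_\Phi)$ onto a copy of $K^\circ\cdot H_\Phi$. It also contracts each piece $\mathcal C_\Phi/K^\Phi$ of $\mathcal A/K$ to a point. ∎

**Examples.** For $SL(n,\mathbb R)/SO(n)$, the geodesic symmetry composed with the longest Weyl element reverses the Dynkin diagram, and this reversal generates $\Gamma$. The moduli space therefore has $(2^{n-1}+2^{\lfloor n/2\rfloor})/2$ components.

For $\mathbb RH(3)$, both $\mathcal C_\emptyset=\operatorname{Hom}(\mathfrak a,\mathfrak{so}(2))$ and $\mathcal C_\Delta=\operatorname{Hom}_{\mathfrak k}(\mathfrak p,\mathfrak k)$ are lines. So there are two one-parameter families of structures (compare [Ab]). The arXiv version of [CGS3] lists only two structures in this dimension, but its count of components is correct.

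## 7. Proof of Theorem C

The simple ideals of an algebra $\mathfrak c$ of compact type are pairwise inequivalent, absolutely irreducible $\mathfrak c$-modules. The condition in Theorem A is therefore equivalent to the following, where $W_\Phi^{\mathfrak c}$ denotes the vectors annihilated by $\mathfrak c$:
$$\text{every simple ideal of }\mathfrak c\text{ occurs in }W_\Phi,\quad\text{and}\quad\dim W_\Phi^{\mathfrak c}\ge r.\tag{6}$$

In rank one, $\Phi=\Delta$ gives the holonomy algebra $\mathfrak k$. The only other case is $\Phi=\emptyset$, where $\mathfrak k_\Phi=0$ and $W_\Phi=\mathfrak n_\Phi$.

### (a) Quaternionic hyperbolic space

Here $\mathfrak z_\emptyset=\mathfrak{sp}(n-1)\oplus\mathfrak{sp}(1)$ acts on $W_\emptyset=\mathbb H^{n-1}\oplus\operatorname{Im}\mathbb H$ by
$$(T,y)\cdot(v,w)=(Tv-vy,[y,w]).$$
Consider an embedding $(\rho,\pi):\mathfrak c\to\mathfrak{sp}(n-1)\oplus\mathfrak{sp}(1)$. Let $E$ be the right quaternionic space $\mathbb H^{n-1}$ with action $\rho$. Let $\mathbb H_\pi$ be $\mathbb H$ with $\mathfrak c$ acting by left multiplication through $\pi$.

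The first summand of $W_\emptyset$ is the real module $\operatorname{Hom}_{\mathbb H}(\mathbb H_\pi,E)$. For every real $\mathfrak c$-module $U$,
$$\operatorname{Hom}_{\mathfrak c}\big(U,\operatorname{Hom}_{\mathbb H}(\mathbb H_\pi,E)\big)=\operatorname{Hom}_{\mathfrak c,\mathbb H}(U\otimes_{\mathbb R}\mathbb H_\pi,E).\tag{7}$$

The image $\pi(\mathfrak c)$ has dimension $0$, $1$ or $3$. Its centraliser in $\mathbb H$ has dimension $\varepsilon=4$, $2$ or $1$ respectively. If $\mathbb H_\pi$ has multiplicity $m$ in $E$, then
$$\dim W_\emptyset^{\mathfrak c}=\varepsilon m+\varepsilon-1.$$
This is at least $r$ exactly when $m\ge\lfloor r/\varepsilon\rfloor$.

Assume (6), and write $\ker\pi=\mathfrak j'\oplus\mathfrak j_0$, with $\mathfrak j'$ semisimple and $\mathfrak j_0$ central. A simple ideal $\mathfrak i\subset\mathfrak j'$ acts trivially on $\operatorname{Im}\mathbb H$, so it must occur in the first summand of $W_\emptyset$. The quaternionic module $\mathfrak i\otimes\mathbb H_\pi$ is irreducible, since its restriction to $\mathfrak i$ is the quaternionic extension of an absolutely irreducible module. By (7), it occurs in $E$.

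These modules are inequivalent to one another and to $\mathbb H_\pi$. Hence $E$ contains $(\mathfrak j'\otimes\mathbb H_\pi)\oplus\mathbb H_\pi^m$. The algebra $\mathfrak j_0$ acts trivially on this submodule and faithfully on $E$. Since $\mathfrak{sp}(k)$ has rank $k$, the orthogonal complement has quaternionic dimension at least $\dim\mathfrak j_0$. Therefore
$$\dim\ker\pi+\lfloor r/\varepsilon\rfloor\le n-1.\tag{8}$$

Conversely, let $\pi:\mathfrak c\to\mathfrak{sp}(1)$ be a homomorphism satisfying (8). Put $m=n-1-\dim\ker\pi$ and
$$E=(\mathfrak j'\otimes\mathbb H_\pi)\oplus\mathbb H_\pi^m\oplus\mathbb H^{\dim\mathfrak j_0}.$$
On the last summand, let $\mathfrak c$ act through a homomorphic projection onto $\mathfrak j_0$, identified with a Cartan subalgebra of $\mathfrak{sp}(\dim\mathfrak j_0)$. The resulting pair $(\rho,\pi)$ is injective.

Every simple ideal of $\mathfrak j'$ occurs in $W_\emptyset$, by (7). If $\pi$ is onto, the one remaining simple ideal occurs as $\operatorname{Im}\mathbb H$. Since $m\ge\lfloor r/\varepsilon\rfloor$, condition (6) holds.

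A homomorphism $\pi$ with one-dimensional image exists exactly when $r\ge1$. A surjective one exists exactly when $\mathfrak c$ has an ideal $\mathfrak{su}(2)$. Substituting $\dim\ker\pi=d+r$, $d+r-1$ and $d+r-3$ into (8) gives the three stated conditions.

### (b) The octonionic hyperbolic plane

Here $\mathfrak z_\emptyset=\mathfrak{so}(7)$, and $W_\emptyset=\mathbb R^8\oplus\mathbb R^7$ is the sum of the spin and vector representations.

Suppose the adjoint module of $\mathfrak c$ embeds in $W_\emptyset$. A Cartan subalgebra of $\mathfrak c$ then annihilates a subspace of dimension at least $\operatorname{rank}\mathfrak c$. A Cartan subalgebra of $\mathfrak{so}(7)$ annihilates only a line. Hence $\operatorname{rank}\mathfrak c\le2$. Each simple ideal embeds in one of the two summands, so it has dimension at most $8$ and is $\mathfrak{su}(2)$ or $\mathfrak{su}(3)$.

The only faithful seven-dimensional real representation of $\mathfrak{su}(3)$ is $\mathbb C^3\oplus\mathbb R$. Its weights are $0,\pm x_1,\pm x_2,\pm x_3$, with $x_1+x_2+x_3=0$. The spin weights $\frac12(\pm x_1\pm x_2\pm x_3)$ are then $0,0,\pm x_1,\pm x_2,\pm x_3$. The roots $x_i-x_j$ do not appear, so $\mathfrak{su}(3)$ is excluded.

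This leaves the first six algebras in (b). Each satisfies $d+3r\le7$. Let it act faithfully on
$$\mathbb R^7=[\mathfrak c,\mathfrak c]\oplus(\mathbb R^2)^r\oplus\mathbb R^{7-d-2r}$$
by the adjoint action, independent plane rotations of the centre, and the trivial action. Then (6) holds.

### (c) Split algebras

The algebra $\mathfrak z_\Phi$ centralises $\mathfrak g_\Phi+\mathfrak a_\Phi$, which contains $\mathfrak a$. For split $\mathfrak g$, the centraliser of $\mathfrak a$ in $\mathfrak k$ is zero. So $\mathfrak z_\Phi=0$, and Theorem A gives the list.

### (d) Complex algebras

Here $\mathfrak z_\Phi=i\mathfrak a_\Phi$ and $\mathfrak g_\Phi=\mathfrak k_\Phi+i\mathfrak k_\Phi$. Thus $W_\Phi$ is the centraliser of $\mathfrak g_\Phi$ in $\mathfrak n_\Phi$. It is the sum of the root spaces of the positive roots in $\Phi^\perp$, each of real dimension two.

Write $\mathfrak c=i\mathfrak a'$ with $\mathfrak a'\subset\mathfrak a_\Phi$. Then $\dim W_\Phi^{\mathfrak c}$ is the number of roots in $\Phi^\perp$ that vanish on $\mathfrak a'$. Any $\Psi\subset\Phi^\perp$ is orthogonal to $\Phi$, so its common kernel in $\mathfrak a_\Phi$ has dimension $\ell-|\Phi|-\dim\operatorname{span}\Psi$. An $r$-dimensional $\mathfrak a'$ satisfying (6) therefore exists exactly when the stated inequality holds.

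### (e) Real Grassmannians

The standard parabolics stabilise isotropic flags. If the successive quotients $E_i$ have dimensions $n_i$ with sum $m$, then
$$\mathfrak l_\Phi=\bigoplus_i\mathfrak{gl}(E_i)\oplus\mathfrak{so}(p-m,q-m).$$
If $m<q$, the last factor is simple and noncompact. Then $\mathfrak z_\Phi=0$, and the holonomy algebra is $\mathfrak k_\Phi$.

If $m=q$, then $\mathfrak k_\Phi=\bigoplus_i\mathfrak{so}(n_i)$ and $\mathfrak z_\Phi=\mathfrak{so}(p-q)$. Moreover,
$$\mathfrak n_\Phi=\bigoplus_{i<j}\big((E_i\otimes E_j^*)\oplus(E_i\otimes E_j)\big)\oplus\bigoplus_i\Lambda^2E_i\oplus\bigoplus_i(E_i\otimes\mathbb R^{p-q}).$$
Taking $\mathfrak k_\Phi$-invariants gives
$$W_\Phi=(\mathbb R^{p-q})^a\oplus\mathbb R^{a(a-1)+b},$$
with $\mathfrak z_\Phi$ acting trivially on the last summand.

Assume (6). If $a=0$, then $d=0$. If $a>0$, each simple ideal of $\mathfrak c$ occurs in $\mathbb R^{p-q}$. In either case, $\mathbb R^{p-q}$ contains the direct sum of a copy of $[\mathfrak c,\mathfrak c]$ and the space $(\mathbb R^{p-q})^{\mathfrak c}$.

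The centre of $\mathfrak c$ acts trivially on this sum. It thus acts faithfully on the orthogonal complement, which must have dimension at least $2r$. Hence
$$0\le\dim(\mathbb R^{p-q})^{\mathfrak c}\le p-q-d-2r.$$
Together with (6), this gives both inequalities.

Conversely, under the stated conditions, the action on
$$\mathbb R^{p-q}=[\mathfrak c,\mathfrak c]\oplus(\mathbb R^2)^r\oplus\mathbb R^{p-q-d-2r},$$
defined as in (b), is faithful and satisfies (6). ∎

## References

[Ab] K. Abe, The classification of homogeneous structures on 3-dimensional space forms, *Math. J. Okayama Univ.* 28 (1986).

[AS] W. Ambrose, I. M. Singer, On homogeneous Riemannian manifolds, *Duke Math. J.* 25 (1958), 647–669.

[AW] R. Azencott, E. N. Wilson, Homogeneous manifolds with negative curvature I, *Trans. Amer. Math. Soc.* 215 (1976), 323–362; II, *Mem. Amer. Math. Soc.* 178 (1976).

[BL1] C. Böhm, R. A. Lafuente, Homogeneous Einstein metrics on Euclidean spaces are Einstein solvmanifolds, *Geom. Topol.* 26 (2022); arXiv:1811.12594.

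[BL2] C. Böhm, R. A. Lafuente, Non-compact Einstein manifolds with symmetry, *J. Amer. Math. Soc.* 36 (2023); arXiv:2107.04210.

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[BT] A. Borel, J. Tits, Éléments unipotents et sous-groupes paraboliques de groupes réductifs I, *Invent. Math.* 12 (1971), 95–104.

[CC] J. L. Carmona Jiménez, M. Castrillón López, The homogeneous geometries of complex hyperbolic space, *Ann. Global Anal. Geom.* 62 (2022); arXiv:2112.05453.

[CGS1] M. Castrillón López, P. M. Gadea, A. F. Swann, Homogeneous quaternionic Kähler structures and quaternionic hyperbolic space, *Transform. Groups* 11 (2006); arXiv:math/0504550.

[CGS2] M. Castrillón López, P. M. Gadea, A. F. Swann, Homogeneous structures on real and complex hyperbolic spaces, *Illinois J. Math.* 53 (2009), 561–574.

[CGS3] M. Castrillón López, P. M. Gadea, A. F. Swann, The homogeneous geometries of real hyperbolic space, *Mediterr. J. Math.* 10 (2013), 1011–1022; arXiv:1111.5723.

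[GW] C. S. Gordon, E. N. Wilson, Isometry groups of Riemannian solvmanifolds, *Trans. Amer. Math. Soc.* 307 (1988), 245–269.

[He] J. Heber, Noncompact homogeneous Einstein spaces, *Invent. Math.* 133 (1998), 279–352.

[Kn] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.

[KN] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry II*, Interscience, 1969.

[La] J. Lauret, Einstein solvmanifolds are standard, *Ann. of Math.* 172 (2010), 1859–1877.

[Mo] G. D. Mostow, Self-adjoint groups, *Ann. of Math.* 62 (1955), 44–55.

[TV] F. Tricerri, L. Vanhecke, *Homogeneous Structures on Riemannian Manifolds*, LMS Lecture Note Series 83, 1983.

[Wi] D. Witte, Cocompact subgroups of semisimple Lie groups, *Contemp. Math.* 110 (1990), 309–313.
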